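\documentclass[reqno, 10pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, a4wide}
\usepackage[colorlinks=true]{hyperref}

\title[Instanton moduli spaces and the area law]
{Non-local transformations of instanton moduli spaces and the area law for Wilson loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SUN}{\ensuremath{\mathrm{SU}_N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\KE}{\mathsf{K}_E}
\newcommand{\KS}{\mathsf{K}_{\Sigma}}
\newcommand{\zb}{\overline{z}}
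\newcommand{\wb}{\overline{w}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\dv}{div}
\newcommand\vs{\vskip .2cm}

\begin{document}

\begin{abstract}
We consider $\mathrm{SU}_N$ instantons on a product of two flat two-tori, with one unit of 't~Hooft flux through the first, and choose an instanton at random according to the $L^2$ volume of the moduli space. We prove that Wilson loops in the second torus obey an area law, uniformly in the size of that torus, at every positive density of topological charge. No dilute gas approximation is made. The proof uses commuting non-local transformations of the moduli space, each of which carries a centre vortex across the loop.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}

Instanton moduli spaces can be described by holomorphic data, and simple operations on these data act non-locally on the connections. Grant~\cite{Gr} asked whether such transformations give global information about the moduli spaces. For the loop group symmetries on $\mathbb{R}^4$, he found that they span every tangent space, but that the flows preserving finite action are very restricted. In this paper we use a different family of non-local transformations to address one of the oldest global questions about instantons: do they confine? More precisely, if a Wilson loop~\cite{Wi} is averaged over all exact multi-instanton solutions, does the result decay exponentially with the area of the loop?

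The question goes back to Polyakov~\cite{Po}. His argument for three-dimensional abelian theories was made rigorous on the lattice by G\"opfert and Mack~\cite{GM}. In four dimensions, it was proposed in~\cite{BFST} that dense $\SUN$ instantons dissociate into constituents of charge $1/N$. Gonz\'alez-Arroyo and collaborators have developed this into a picture of the vacuum as a liquid of fractional instantons (see~\cite{GA}). On $T^2 \times \mathbb{R}^2$ with 't~Hooft flux~\cite{tH}, a single fractional instanton is a centre vortex~\cite{GAM}. Tanizaki and \"Unsal~\cite{TU} derived an area law from a dilute gas of these when $T^2$ is small, and conjectured that confinement persists as $T^2$ grows and the gas becomes dense. Diakonov and Petrov~\cite{DP} obtained confinement in a related ensemble of dyons, using an approximate moduli space metric. For the lattice theory in the twisted geometry, where the vortices are thin, see~\cite{Mi}. We know of no earlier proof of an area law for an ensemble of exact four-dimensional instantons, even at low density.

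\vs
Let $E$ be any flat two-torus and $\Sigma$ a square torus of side $L$. We consider instantons of charge $n/N$ on $E \times \Sigma$ with one unit of flux through $E$, and write $\langle \, \cdot \, \rangle$ for the average with respect to the $L^2$ volume of their moduli space. Our main result, Theorem~\ref{main}, states that
\[
\left| \langle W(\gamma) \rangle \right| \le \exp \left( - \sigma \, \mathrm{Area}(\gamma) + \beta \, \mathrm{Length}(\gamma) \right)
\]
for every simple lattice loop $\gamma$ that encloses at most half of $\Sigma$, in any irreducible representation on which the centre acts non-trivially. The constants $\sigma > 0$ and $\beta$ are independent of $\gamma$, $L$ and $n$, as long as the density $n/L^2$ stays in a compact subset of $(0, \infty)$. Neither the density nor the size of $E$ is assumed to be small. The theorem therefore includes the dense regime, in which the constituents are much closer to each other than the diameter of $E$.

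The $L^2$ volume is the semi-classical weight when the determinants of the non-zero modes cancel, as they do in supersymmetric theories~\cite{DD} (see also~\cite{HU}). It is not the measure of quantum Yang--Mills theory. We also do not control $\sigma$ in the limit where $E$ becomes a plane.

\vs
In Section~\ref{sec:prelim}, we recall how almost every instanton arises from $n$ Hecke modifications of a fixed bundle. These modifications are the B\"acklund transformations of gauge-theoretic integrable systems~\cite{LOZ}. They are not the symmetries studied in~\cite{Gr}, but they too are algebraic on the holomorphic data and non-local on the connection. Moving one of them across $\gamma$ preserves the volume, and multiplies $W(\gamma)$ by a root of unity, up to a non-local correction. The idea of combining many such moves is that of Mack and Petkova~\cite{MP}. The work lies in controlling the correction. In Section~\ref{sec:comparison}, we construct local comparison metrics by a plurisubharmonicity argument. In Section~\ref{sec:apriori}, we use them to prove estimates that are uniform in the volume. In Section~\ref{sec:complex}, we show that the correction extends holomorphically to a large polydisc, with one variable for each move. The area law is deduced in Section~\ref{sec:area}. An Appendix contains two analytic lemmas on complex solutions.

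\section{Preliminaries}
\label{sec:prelim}

\subsection{The ensemble}
Fix $N \ge 2$, a flat two-torus $E$ and numbers $0 < \rho_1 \le \rho_2$. Fix also an irreducible representation $\cR$ of $\SUN$ in which the central element $e^{2 \pi i/N}$ acts as a scalar $\zeta \neq 1$. Let $\Sigma = \mathbb{C} / L (\mathbb{Z} + i \mathbb{Z})$, and give $X = E \times \Sigma$ the product K\"ahler metric, with flat complex coordinates $(w, z)$.

For $n \ge 1$, consider the Hermitian bundle of rank $N$ on $X$ with
\[
c_1 = - [\mathrm{pt} \times \Sigma] - n \, [E \times \mathrm{pt}], \qquad \mathrm{ch}_2 = 0.
\]
Let $\cM_n$ be its moduli space of irreducible Hermitian Yang--Mills connections. For such a connection, $\tr F$ is a fixed constant form and the trace-free curvature $F_0$ is anti-self-dual\footnote{Reverse the orientation to obtain the self-dual convention of~\cite{Gr}.}. The trace-free part is a twisted $\SUN$ instanton of charge $n/N$. The determinant only contributes a flat torus of moduli, on which our observable will not depend. We write $\langle \, \cdot \, \rangle$ for the average over $\cM_n$ with respect to the volume of the $L^2$ metric, which is finite by Proposition~\ref{iid} below.

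By a \emph{lattice loop} we mean a simple closed path $\gamma$ of $P$ unit edges of the square lattice in $\Sigma$ (so $L$ is an integer) that is the oriented boundary of a disc $\Lambda$. We place $\gamma$ and $\Lambda$ in any slice $\{ w \} \times \Sigma$. The Wilson loop is
\[
W(\gamma) := \frac{1}{\dim \cR} \tr_{\cR} \left( \Hol_{\gamma}(A) \exp \left( \frac{1}{N} \int_{\Lambda} \tr F \right) \right).
\]
The matrix in brackets lies in $\SUN$, and is the holonomy of the trace-free part of $A$ over $\Lambda$. In particular, $|W(\gamma)| \le 1$.

\begin{notation}
The letters $C$, $c$ denote positive constants that depend only on $N$, $E$, $\rho_1$, $\rho_2$ and $\cR$, unless further dependence is indicated. We write $|S|$ for the area of $S$, $B(z, r)$ for a disc in $\Sigma$, and $\triangle$ for the symmetric difference of sets. Laplacians are sums of second derivatives.
\end{notation}

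\subsection{Hecke modifications}
Let $V$ be a stable bundle of rank $N$ and degree $-1$ on $E$~\cite{At}. We use the same letter for its pull-back to $X$. For each $\xi \in \widehat{E} := \Pic^0(E)$ there is a non-zero map $p_{\xi}\colon V \rightarrow \xi$, unique up to scale, and it is surjective by stability. A \emph{configuration} is a finite set $Z$ of points $(\xi_i, z_i) \in \widehat{E} \times \Sigma$ with the $z_i$ distinct. It determines the vector bundle
\[
\cE_Z := \ker \Big( V \rightarrow \bigoplus_i \xi_i |_{E \times \{ z_i \}} \Big).
\]
If $Z$ has $n$ points, then $\cE_Z$ has the characteristic classes above. We call $Z$ \emph{stable} if $\cE_Z$ is slope stable for the K\"ahler class. By Donaldson's theorem~\cite{Do}, $\cM_n$ is the moduli space of such stable bundles. The following is a version of the birational description of moduli spaces on elliptic surfaces due to Friedman~\cite{Fr} and Bridgeland~\cite{Br}.

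\begin{proposition}
\label{iid}
Let $|\Sigma| > N^2 |E|$. For every $n \ge 1$, the stable configurations form a non-empty Zariski open subset of $(\widehat{E} \times \Sigma)^n$. The map $(\mathcal{P}, Z) \mapsto \mathcal{P} \otimes \cE_Z$ pushes Haar measure on $\Pic^0(X) \times (\widehat{E} \times \Sigma)^n$ forward to a constant multiple of the $L^2$ volume on $\cM_n$.
\end{proposition}
\begin{proof}
Walls in the ample cone are rational and locally finite. Stability therefore agrees with stability for some rational polarisation, and is Zariski open in flat families~\cite[Proposition~2.3.1 and \S4.C]{HL}. So it is enough to find one stable configuration.

A subsheaf of $V$ of rank between $1$ and $N-1$ has negative degree on a general $E \times \{ z \}$, and non-positive degree on a general $\{ w \} \times \Sigma$. Its slope is thus at most $-|\Sigma|/(N-1)$. The slope of $\cE_Z$ is $-(|\Sigma| + n |E|)/N$, so every configuration with $n < N$ is stable.

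Next, there are $\xi_1, \dots, \xi_N$ for which $V \rightarrow \bigoplus \xi_j$ is generically an isomorphism. Indeed, take a maximal generically independent family $p_{\xi_1}, \dots, p_{\xi_k}$. If $k < N$, then the image of $V$ in $\bigoplus \xi_j$ has non-negative degree by stability, and so is everything. Every $p_{\xi}$ would then factor through $\bigoplus \xi_j$, which is impossible for $\xi \notin \{ \xi_j \}$.

Given a stable $Z$ and a new point $z_0$, add the $N$ points $(\xi_j, z_0 + jt)$. Forming the kernel over the product of $X$ with a small $t$-disc gives a flat family of torsion-free sheaves. Away from finitely many points, its central fibre equals $\cE_Z(- E \times \{ z_0 \})$, so it is stable. Hence so are the nearby fibres. This passes from $n$ to $n + N$, and proves the first assertion.

The Mukai vector $v$ of $\cE_Z$ is primitive, with $v^2 = 2n$. Let $H$ be a general polarisation in a chamber whose closure contains the K\"ahler class. By~\cite[Theorem~0.1]{Yo}, the moduli space $M_H(v)$ of $H$-stable sheaves is a projective manifold deformation equivalent to $\Pic^0(X) \times \mathrm{Hilb}^n(X)$. It is therefore connected, of dimension $2n+2$, and it contains $\cM_n$ as a Zariski open set. It carries Mukai's holomorphic symplectic form $\Omega$~\cite{Mu}. The $L^2$ metric on $\cM_n$ is hyper-K\"ahler with this symplectic form~\cite[Chapter~VII]{Ko}, so its volume form is a constant multiple of $|\Omega^{n+1}|^2$.

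The bundle $\mathcal{P} \otimes \cE_Z$ determines the $z_i$, as the points over which it is unstable, and the destabilising sub-bundles $\mathcal{P} \otimes \xi_i$ there. Together with its determinant and its general fibre, these determine $(\mathcal{P}, Z)$ up to finitely many choices. Our map is thus a generically finite, dominant rational map from an abelian variety to $M_H(v)$. The pull-back of $\Omega^{n+1}$ is holomorphic outside codimension two, hence everywhere, and so is constant. The second assertion follows.
\end{proof}

\subsection{The Yang $J$-function}
Let $h_0$ be a projectively flat metric on $V$, and $\nabla$ the induced flat connection on $\End V$. Away from the fibres over the $z_i$, a smooth metric on $\cE_Z$ has the form $e^{\varphi} h_0(J \, \cdot, \cdot)$ with $\det J = 1$. We call such a $J$ \emph{admissible} for $Z$, and use the same term over open subsets of $\Sigma$. Put
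\[
\KE(J) := -4 \nabla_{\wb} \left( J^{-1} \nabla_w J \right), \qquad
\KS(J) := -4 \partial_{\zb} \left( J^{-1} \partial_z J \right),
\]
and consider, for $\lambda > 0$, the equation
\begin{equation}
\lambda \KE(J) + \KS(J) = 0.
\tag{$Y_{\lambda}$}
\end{equation}
Equation $(Y_1)$ is Yang's form of the instanton equation, and $(Y_{\lambda})$ is the same equation with the area of $\Sigma$ multiplied by $\lambda$. A stable $Z$ has a unique admissible solution $J_Z$ of $(Y_1)$.

\begin{lemma}
\label{centre}
Suppose that no $z_i$ lies on $\gamma$, and that $n_{\Lambda}$ of them lie in $\Lambda$. Then the Wilson loop of the instanton on $\mathcal{P} \otimes \cE_Z$ is $\zeta^{n_{\Lambda}} \, \widetilde{W}(J_Z)$, where $\widetilde{W}(J)$ is the normalised trace in $\cR$ of the holonomy of $d + J^{-1} \partial J$ around $\gamma$.
\end{lemma}
\begin{proof}
Tensoring by $\mathcal{P}$ does not change the trace-free connection. On $\{ w \} \times \Sigma$ the connection on $\cE_Z$ is $d + \partial \varphi + J^{-1} \partial J$, and $N \varphi + \log |z - z_i|^2$ is smooth near $z_i$. By Stokes' theorem, $\oint_{\gamma} \partial \varphi = \frac{1}{N} \int_{\Lambda} \tr F - 2 \pi i n_{\Lambda} / N$.
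\end{proof}

\subsection{Convexity}
The facts in this subsection are fibrewise versions of calculations in~\cite{Do}. Let $M$ be Donaldson's functional on $E$, so that $M(1) = 0$ and $\delta M = \int_E \tr ( \KE(J) J^{-1} \delta J )$. Given $J$ and $J'$, put $s := \log (J'^{-1} J)$ and $|s|^2 := \tr s^2$. We define the following functions of $z$:
\[
u := M(J), \qquad D := \| \log J \|_{L^2(E)}, \qquad d := \| s \|_{L^2(E)}, \qquad \mu(t) := M(J' e^{ts}).
\]
We write $u'$, $D'$ for the first two with $J'$ in place of $J$. Since $d$ is a distance between $J$ and $J'$, we have $|d - D| \le D'$. Dots will denote $t$-derivatives.

\begin{lemma}
\label{fibre}
The function $\mu$ is convex. If $\sup_E |\log J'| \le K$, then
\begin{equation}
\dot{\mu}(1) - \dot{\mu}(0) \ge \mu(1) - \mu(0) - \dot{\mu}(0) \ge c_K \frac{d^2}{1 + d}.
\label{gap}
\end{equation}
In particular, $u \ge 0$ and $D \le C (1 + u)$.
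\end{lemma}
\begin{proof}
We have $\ddot{\mu}(t) = 4 \int_E |\nabla_{\wb} s|_t^2$, where $|\cdot|_t$ is the norm defined by $J' e^{ts}$. Diagonalising $s$ and using $\int_0^1 (1-t) e^{tx} dt \ge c/(1 + |x|)$ gives
\[
\int_0^1 (1 - t) \ddot{\mu} \, dt \ge c \int_E \frac{|\nabla_{\wb} s|_0^2}{1 + |s|} \ge c \, \frac{\| \nabla_{\wb} s \|_{L^{4/3}}^2}{1 + d},
\]
where the second step is H\"older's inequality. Since $V$ has no non-zero trace-free holomorphic endomorphism, $\| s \|_{L^2} \le C \| \nabla_{\wb} s \|_{L^{4/3}}$ in the norms of $h_0$. These are equivalent to the norms of $J'$, with constants depending on $K$. This proves~\eqref{gap}. The last assertion is the case $J' = 1$.
\end{proof}

\begin{lemma}
\label{base}
Let $J$ solve $(Y_1)$ and $J'$ solve $(Y_{\lambda})$. Away from the points of their configurations,
\begin{equation}
d \, \Delta d \ge \dot{\mu}(1) - \lambda \dot{\mu}(0) \quad \text{where } d > 0,
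\qquad \qquad
\Delta u \ge c \, \alpha,
\label{ddd}
\end{equation}
where $\alpha(z) := \int_{E \times \{ z \}} |F_0|^2$ is the action density of $J$. If $\lambda = 1$, then $|s|$ is subharmonic on $X$.
\end{lemma}
\begin{proof}
Differentiating $\tr ( \KS(J' e^{ts}) s )$ in $t$ and integrating gives
\[
2 \partial_z \partial_{\zb} |s|^2 = - \tr \big( ( \KS(J) - \KS(J') ) s \big) + 4 \int_0^1 |\partial_{\zb} s|_t^2 \, dt.
\]
Integrate over $E$. The first term on the right becomes $\dot{\mu}(1) - \lambda \dot{\mu}(0)$, and the second is at least $|\nabla d|^2$. This proves the first inequality. Adding the corresponding identity in $w$ instead gives $|s| \Delta |s| \ge 0$ when $\lambda = 1$. Finally, $\partial_z u = \int_E \tr ( \KE(J) J^{-1} \partial_z J )$. Differentiating again and integrating by parts gives
\[
\Delta u = \int_E \left( 16 |(F_0)_{z \wb}|^2 - \tr ( \KE(J) \KS(J) ) \right) = \int_E \left( 16 |(F_0)_{z \wb}|^2 + |\KE(J)|^2 \right) \ge c \, \alpha. \qedhere
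\]
\end{proof}

Let $\tau_{\xi}$ be the trace-free part of the orthogonal projection of $V$ onto $(\ker p_{\xi})^{\perp}$. Near a point of $E \times \{ z_i \}$, choose a holomorphic frame $e_1, \dots, e_N$ of $V$ whose first $N-1$ members span $\ker p_{\xi_i}$. Then $e_1, \dots, e_{N-1}, (z - z_i) e_N$ is a frame of $\cE_Z$. Its Gram matrix shows that the model
\begin{equation}
\exp ( t \, \tau_{\xi_i} ), \qquad t = - \log |z - z_i|^2,
\label{model}
\end{equation}
is admissible near $z_i$, smoothly in $(\xi_i, z_i)$. In particular, $\KE$ of the model is bounded in its own norm for $t \ge 0$, so its functions $D$ and $u$ are at most $Ct$. Two smooth metrics on $\cE_Z$ have values of $D$ and $u$ that differ by bounded amounts. Hence every admissible $J$ satisfies
\[
D, \, u \le C \log |z - z_i|^{-1} + O(1).
\]

\begin{remark}
\label{deltas}
It follows that lower bounds for $\Delta d$, $\Delta D$ or $\Delta u$ by integrable functions extend across $z_i$ as distributions, once $C \delta_{z_i}$ is subtracted. At a point common to the configurations of $J$ and $J'$, the section $s$ is a smooth endomorphism of the modified bundle, so no such term is needed for $d$ or $|s|$.
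\end{remark}

\section{Comparison metrics}
\label{sec:comparison}

Taking $J' = 1$ in~\eqref{ddd} gives $\Delta D \ge c - C \sum \delta_{z_i}$ where $D$ is large. This controls $D$ only at low density. In general we need a comparison metric that has nearly the same singularities as $J$. We take it to solve $(Y_{1/2})$, so that a positive term survives in~\eqref{ddd}.

By a Poisson process of density $\rho$ we mean one whose points $z_i$ have intensity $\rho$, with independent uniform marks $\xi_i \in \widehat{E}$.

\begin{proposition}
\label{comparison}
For each $\delta > 0$ there are $K_0$ and $b_0$ with the following property. Let $b \ge b_0$ and $\rho \in [\rho_1, \rho_2]$, and let $\Pi$ be a Poisson process of density $\rho$ over an open square $S$ of side $3b$. With probability at least $1 - \delta$, there is a configuration $Z'$ over $S$, with an admissible solution $J'$ of $(Y_{1/2})$, such that
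\[
\# ( \Pi \triangle Z' ) \le \delta b^2, \qquad \int_S u' \le K_0 b^2.
\]
\end{proposition}

\begin{proof}
We work on a square torus $\Sigma'$ containing $S$. In this proof, $n$ is the number of points on $\Sigma'$, and stable means stable for both of the metrics that correspond to $(Y_{1/4})$ and $(Y_{1/2})$. Let $\delta'$ be small compared with $\delta^2$.

\emph{Step 1: a plurisubharmonic function.}
For small $\nu > 0$, let $\mathcal{U}$ be the set of configurations with $|z_i - z_j| > \nu/2$ for $i \neq j$. Let $\chi \ge 0$ be smooth away from $0$, supported in $|z| < \nu/4$, and equal to $- \log |z|^2$ near $0$. By~\eqref{model},
\[
k_Z := \exp \sum_i \chi(z - z_i) \tau_{\xi_i}
\]
comes from a smooth metric on the holomorphic family of the $\cE_Z$ over $\mathcal{U}$. Let $\cL_{\lambda}$ be Donaldson's functional on $E \times \Sigma'$. It has first variation $\int \tr ( (\lambda \KE + \KS) J^{-1} \delta J )$, and we normalise it to vanish at $k_Z$. The solution of $(Y_{\lambda})$ minimises it, by convexity. For stable $Z \in \mathcal{U}$, put $\Phi(Z) := \min \cL_{1/4} \le 0$. This is smooth in $Z$ by the implicit function theorem.

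Along a holomorphic curve $t \mapsto Z(t)$, the Bott--Chern formula (see~\cite{Do}, and~\cite{Te} for its use in families) reads $\partial_t \partial_{\overline{t}} \cL_{\lambda}(J) = \Theta(J) - \Theta(k_Z)$. Here
\[
\Theta(J) = \int_{E \times \Sigma'} 4 \lambda |(F_0)_{t \wb}|^2 + 4 |(F_0)_{t \zb}|^2 + \tr \big( (\lambda \KE(J) + \KS(J)) \, \partial_{\overline{t}} (J^{-1} \partial_t J) \big),
\]
and $F_0$ is the trace-free curvature on the total space. At the minimiser, $\Theta \ge 0$. The trace-free curvature of $k_Z$ is supported over disjoint discs, and over the $i$th disc it is a fixed smooth form in the variables $(w, z - z_i, \xi_i)$. Therefore
\begin{equation}
i \partial \overline{\partial} \Phi \ge - C_{\nu} \sum_j i \left( dz_j \wedge d\zb_j + d\xi_j \wedge d\overline{\xi}_j \right),
\label{psh}
\end{equation}
with $C_{\nu}$ independent of $n$ and $\Sigma'$. The unstable set is a proper analytic subset and $\Phi \le 0$, so~\eqref{psh} holds on all of $\mathcal{U}$ in the sense of currents.

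The first variations show that $\cL_{1/2}(J) - \cL_{1/4}(J) = \frac{1}{4} \int_{\Sigma'} ( M(J) - M(k_Z) )$. If $J'$ solves $(Y_{1/2})$, then $\cL_{1/2}(J') \le 0$ and $\cL_{1/4}(J') \ge \Phi(Z)$. Hence
\begin{equation}
\int_{\Sigma'} u' \le C_{\nu} n - 4 \Phi(Z).
\label{uPhi}
\end{equation}

\emph{Step 2: a periodic configuration.}
Choose a large $L_0$, and $n_0$ with $|n_0 / L_0^2 - \rho| \le \delta'$. Finitely many values of $n_0$ suffice for all $\rho \in [\rho_1, \rho_2]$. By Proposition~\ref{iid}, there is a stable configuration of $n_0$ points on the torus of side $L_0$. Let $a \ge 1/\delta'$ be a multiple of $L_0$, and let the side of $\Sigma'$ be the least multiple of $a$ that exceeds $3b$. Let $Z_*$ be the pull-back of our configuration to $\Sigma'$. Its bundle carries the pulled-back solutions, and is indecomposable on a general fibre, so it is stable. For small $\nu$, periodicity gives $\Phi(Z_*) \ge - C_{\nu} n$, where constants may now also depend on $\delta'$.

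\emph{Step 3: Brownian motion.}
Starting from $Z_*$, let the points $(\xi_i, z_i)$ perform independent Brownian motions. Freeze a point for ever as soon as $z_i$ comes within distance $\nu$ of another $z_j$. The resulting process $Z_t$ is a conformal martingale in a compact subset of $\mathcal{U}$. Almost surely it avoids the unstable set, because a holomorphic function of it is a time-changed planar Brownian motion. Apply It\^o's formula to mollifications of $\Phi$, and then Fatou's lemma. By~\eqref{psh}, this gives $\mathbb{E} \, \Phi(Z_t) \ge \Phi(Z_*) - C_{\nu} n t$. By~\eqref{uPhi}, the solution $J'$ for $Z_t$ satisfies
\begin{equation}
\mathbb{E} \int_{\Sigma'} u' \le C_{\nu} (1 + t) n.
\label{Eu}
\end{equation}

\emph{Step 4: coupling.}
First ignore the freezing. Cut $\widehat{E} \times \Sigma'$ into boxes lying over squares of side $a$. Fix $t$ so large, independently of $b$, that the law of each point at time $t$ changes by at most $\delta'$ in total variation when it is averaged over each box. The number of points in a box is a sum of independent Bernoulli variables. By periodicity its mean is $n_0 a^2 / L_0^2$. It therefore differs from a Poisson variable of mean $\rho a^2$ by at most $\delta' a^2 + Ca$ in expectation. Matching the points box by box, we obtain a coupling with a Poisson process in which the expected size of the symmetric difference is at most $C \delta' b^2$.

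The difference between a free $z_i$ and a possibly frozen $z_j$ is a planar Brownian motion run for time at most $2t$. The probability that it enters the disc of radius $\nu$ tends to zero with $\nu$, and has a Gaussian bound in the initial distance. Summing over $j$ and over its lifts to the plane, we may fix $\nu$, independently of $b$, so that each point is frozen with probability at most $\delta'$.

Take $Z'$ to be the part of $Z_t$ over $S$. The result follows from~\eqref{Eu}, the coupling and Markov's inequality.
\end{proof}

\section{A priori estimates}
\label{sec:apriori}

Tile $\Sigma$ by \emph{blocks} $Q$, which are squares of side $b$, where $10 \le b \le L/100$. Let $Q^*$ be the concentric open square of side $3b$. Suppose that over each $Q^*$ we are given \emph{comparison data}, namely a configuration $Z'_Q$ and an admissible solution $J'_Q$ of $(Y_{1/2})$ with $u'_Q$ integrable. The choice $(\emptyset, 1)$ is always allowed. For a stable configuration $Z$, put
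\[
x_Q := b + b^{-1} \int_{Q^*} u'_Q + \# \{ \text{points of } Z \triangle Z'_Q \text{ over } Q^* \}.
\]
In this section $D$, $u$ and $\alpha$ refer to $J_Z$. The constants $C$, $c$ do not depend on $b$ or on the comparison data.

Let $\vartheta_r$ be a smooth radial probability density supported in $B(0, r)$, obtained by scaling a fixed one. Let $g_r \ge 0$ be the function supported in the same disc with $\Delta g_r = \vartheta_r - \delta_0$. Then $\| g_r \|_{L^1} \le C r^2$ and $\| \nabla g_r \|_{L^1} \le C r$.

\begin{lemma}
\label{global}
There are a constant $c_0 > 0$, a function $v \in L^1(\Sigma)$ and a positive measure $q = \sum q_Q$ such that
\[
\Delta v \ge c_0 \one_{\{ v > 3 b^2 \}} - q, \qquad |v - D| \le b^2 q
\]
as measures. Here $q_Q$ has mass at most $C x_Q$, and is supported within distance $4b$ of the centre of $Q$.
\end{lemma}
\begin{proof}
Compare $J_Z$ with $J'_Q$. By~\eqref{ddd}, the convexity of $\mu$ and Lemma~\ref{fibre},
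\[
d \, \Delta d \ge \dot{\mu}(1) - \tfrac{1}{2} \dot{\mu}(0) \ge \tfrac{1}{2} \dot{\mu}(1) \ge \tfrac{1}{2} (u - u'_Q) \ge c_0 d - C (1 + u'_Q).
\]
Put $d_Q := \max (d, b)$. We have $\one_{\{ d > b \}} \ge \one_{\{ D > 2b \}} - D'_Q / b$. By Remark~\ref{deltas}, $\Delta d_Q$ is therefore at least $c_0 \one_{\{ D > 2b \}}$ minus a measure of mass at most $C x_Q$ on $Q^*$. Also, $f_Q := d_Q - D$ satisfies $|f_Q| \le b + D'_Q$, so $\| f_Q \|_{L^1(Q^*)} \le C b^2 x_Q$.

Take a partition of unity $\chi_Q$ subordinate to the $Q^*$, with $|\nabla^j \chi_Q| \le C b^{-j}$ for $j = 1, 2$. Put
\[
Y := 2 \sum f_Q \nabla \chi_Q, \qquad v := \sum \chi_Q d_Q + g_b * \dv Y.
\]
Since $\sum \nabla \chi_Q = 0$, we find
\[
\Delta v = \sum \chi_Q \Delta d_Q + \vartheta_b * \dv Y - \sum f_Q \Delta \chi_Q, \qquad
v - D = \sum \chi_Q f_Q + g_b * \dv Y.
\]
The contribution of $Q$ to the last two terms of $\Delta v$ has $L^1$ norm at most $C x_Q$. Its contribution to $v - D$ has $L^1$ norm at most $C b^2 x_Q$. Finally, $\one_{\{ D > 2b \}} \ge \one_{\{ v > 3b^2 \}} - b^{-2} |v - D|$. We collect all of these errors in $q$.
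\end{proof}

\begin{lemma}
\label{barrier}
There is $\varepsilon_0 > 0$ such that, if $b \le r \le L$ and $q(B(z, r')) \le \varepsilon_0 r'^2$ for all $r' \ge r$, then $\int_{B(z, r)} D \le C r^4$.
\end{lemma}
\begin{proof}
Put $r(y) := \frac{1}{4} \max (r, |y - z|)$ and $\psi := \int g_{r(y)}(\cdot - y) \, dq(y) \ge 0$. If $|x - y| \le r(y)$, then $r(x)$ and $r(y)$ agree within a factor of two. Hence
\[
(\Delta \psi + q)(x) = \int \vartheta_{r(y)}(x - y) \, dq(y) \le C r(x)^{-2} q(B(z, 8 r(x))) \le C \varepsilon_0.
\]
We choose $\varepsilon_0$ so that this is at most $c_0/2$. Let $f := v - 3b^2 - \psi$. Kato's inequality gives $\Delta f_+ \ge \frac{1}{2} c_0 \one_{\{ f > 0 \}}$. Integrating over $\Sigma$ shows that $f \le 0$ almost everywhere. Thus $D \le 3 b^2 + \psi + b^2 q$, and $\int_{B(z, r)} \psi \le C r^2 q(B(z, 2r)) \le C r^4$.
\end{proof}

Let $S_k(Q)$ be the square of side $3^k b$ concentric with $Q$, or all of $\Sigma$ if $3^k b \ge L$. For a small $\varepsilon > 0$, which is fixed in the next proof, call a union of blocks $S$ \emph{heavy} if
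\[
\sum_{Q \subset S} x_Q + \frac{\varepsilon}{4 \rho_2} \, \# \{ i : z_i \in S \} > \varepsilon |S|.
\]

\begin{proposition}
\label{apriori}
Let $Z$ have $n \le \rho_2 L^2$ points, and suppose that no $S_j(Q)$ with $j \ge k$ is heavy. Put $r = 3^k b$. Then $\int_{S_k(Q)} \alpha \le C r^2$. If $r \le L/100$ and $z \in Q$, then also
\begin{equation}
\int_{B(z, 10 r)} D \le C r^4, \qquad
\left| \left\{ z' \in B(z, 2r) : \sup_{E \times \{ z' \}} |\log J| > K \right\} \right| \le r^2,
\label{screened}
\end{equation}
where $K$ depends on $b$ but not on $r$. These conclusions hold for $J_Z$, and also for the solution of any stable configuration of $n$ points that differs from $Z$ by at most four points over each tripled block.
\end{proposition}
\begin{proof}
Such a change at most doubles each $x_Q$, and adds a bounded amount to the density of points. In either case we therefore have, for $z \in Q$ and $r' \ge r$,
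\[
q(B(z, r')) \le C \varepsilon r'^2, \qquad \# \{ z_i \in B(z, r') \} \le C r'^2.
\]
If $r > L/100$, the action bound holds because the total action is $Cn$. So assume $r \le L/100$. For small $\varepsilon$, Lemma~\ref{barrier} gives the first part of~\eqref{screened}.

By the Hardy--Littlewood maximal inequality, for small $\varepsilon$ all $z' \in B(z, 2r)$ outside a set of area $r^2/2$ satisfy $q(B(z', r')) \le \varepsilon_0 r'^2$ for every $r' \ge b$. For these, $\int_{B(z', b)} D \le C b^4$. Outside a further set of area $r^2/2$, the point $z'$ is at distance at least $c$ from every $z_i$. Since $|\log J|$ is subharmonic on $E \times B(z', c)$, it is at most $K := C b^4$ over $z'$. This proves the second part.

For the action, let $z$ be the centre of $Q$. Taking $J' = 1$ in~\eqref{ddd} gives $\Delta D \ge u/D - C \sum \delta_{z_i}$. Testing against a cut-off function, we get $\int_{B(z, 8r)} u / D \le C r^2$. The Cauchy--Schwarz inequality then gives $\int_{B(z, 8r)} u^{1/2} \le C r^3$. The function
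\[
u_1 := \Big( u - C \sum_{z_i \in B(z, 10r)} \log \frac{20 r}{|\cdot - z_i|} \Big)_+ \le u
\]
is subharmonic on $B(z, 10r)$. The mean value inequality for non-negative subharmonic functions holds, up to a constant, with any positive exponent. With exponent $1/2$ it gives $u_1 \le C r^2$ on $B(z, 4r)$. Hence $\int_{B(z, 4r)} u \le C r^4$. Testing $\Delta u \ge c \, \alpha - C \sum \delta_{z_i}$ against a cut-off function gives $\int_{B(z, 2r)} \alpha \le C r^2$.
\end{proof}

For a family $\cF$ of blocks, let $H(\cF)$ be the largest number of blocks covered by a disjoint collection of heavy squares $S_k(Q)$ with $Q \in \cF$. By Vitali's covering argument, any collection of such squares covers at most $9 H(\cF)$ blocks.

\begin{proposition}
\label{rare}
There is $b_1$ with the following property. Let $b \in [b_1, 2 b_1]$, and let $Z$ consist of $n$ independent uniform points, where $\rho = n / L^2 \in [\rho_1, \rho_2]$. On an enlarged probability space, there are random comparison data and an event $\mathcal{G}$ with $\mathbb{P}(\mathcal{G}) \ge 1 - 2 e^{-c L^2}$, such that for every non-empty family $\cF$ of blocks
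\[
\mathbb{P} \left( \mathcal{G} \cap \{ H(\cF) \ge t \} \right) \le e^{-t} \qquad \text{for all } t \ge \# \cF.
\]
\end{proposition}
\begin{proof}
Let $Z$ be the first $n$ terms of a sequence of independent uniform points. Let $\Pi$ be the first $n'$ terms, where $n'$ is an independent Poisson variable of mean $n$. Then $\Pi$ is a Poisson process of density $\rho$. Let $\mathcal{G}$ be the event $|n' - n| \le \delta L^2$. On $\mathcal{G}$, the set $Z \triangle \Pi$ is contained in a set $\Xi$ of at most $3 \delta L^2$ terms of the sequence, whose indices are fixed.

Call $Q$ regular if the event of Proposition~\ref{comparison} holds for $\Pi$ over $Q^*$, and in that case use the comparison data that it provides. Otherwise use $(\emptyset, 1)$. On $\mathcal{G}$, and for large $b$, we have
\[
x_Q \le 2 \delta b^2 + \# \{ \Xi \text{ over } Q^* \} + \one_{\{ Q \text{ irregular} \}} \, \# \{ Z \text{ over } Q^* \}.
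\]

Fix a set of $m$ blocks and a small $\theta > 0$. Regularity events for disjoint $Q^*$ are independent. So more than $\theta m$ of the blocks are irregular with probability at most $2^m \delta^{\theta m / 25}$. By binomial tail bounds, each of the following statements fails with probability at most $2^m \exp ( - c_{\theta, \delta} \, m b^2 )$:
\begin{itemize}
\item for every choice of at most $\theta m$ of the blocks, $Z$ has at most $C \theta m b^2$ points over the union of their $Q^*$;
\item $\Xi$ has at most $C \delta m b^2$ points over the union of all $m$ squares $Q^*$;
\item $Z$ has at most $2 \rho_2 m b^2$ points over the $m$ blocks.
\end{itemize}
A point lies in at most nine of the $Q^*$. Choose $\theta$ small, then $\delta$ small, and then $b_1$ large. The probability that $\mathcal{G}$ holds and the union of the $m$ blocks is heavy is then at most $e^{-3m}$.

A disjoint union of heavy squares is heavy. There are at most $2^{m + \# \cF}$ disjoint collections of squares centred in $\cF$ that cover exactly $m$ blocks. The required probability is therefore at most $\sum_{m \ge t} 4^m e^{-3m} \le e^{-t}$.
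\end{proof}

From now on $b \in [b_1, 2 b_1]$ is chosen to divide $L$. We fix $K$, and allow constants to depend on $b_1$.

\section{Families of complex solutions}
\label{sec:complex}

Let $J$ solve $(Y_1)$, and let $s$ be a trace-free section of $\End \cE_Z$, not necessarily self-adjoint. If $J e^s$ also solves $(Y_1)$, we call it a \emph{complex solution}. Norms and covariant derivatives of $s$ are those defined by $J$. In the Appendix we find $\eta > 0$, depending only on $N$, such that the Dirichlet problem for complex solutions with $|s| < \eta$ is well posed on every background.

Let $r$ be large, and put $\ell := r^2$. We say that $a \in \Sigma$ is \emph{screened} for $J$ if~\eqref{screened} holds for all $z \in B(a, 9 \ell)$. We write $o(1)$ for a quantity that tends to zero as $r \rightarrow \infty$, uniformly in all the configurations concerned.

\begin{lemma}
\label{decay}
Let $a$ be screened for two admissible solutions $J$ and $J'$ of $(Y_1)$.
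\begin{enumerate}
\item If their configurations agree over $\ell < |z - a| < 9 \ell$, then $|\log (J'^{-1} J)| = o(1)$ over $3 \ell \le |z - a| \le 7 \ell$.
\item If $J e^s$ is a complex solution over $B(a, 6 \ell)$ with $|s| \le \eta$, then $|s| = o(1)$ over $|z - a| = 4 \ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $f \ge 0$ satisfies $\Delta f \ge c f \one_{\mathcal{K}}$ on $B(z, 2r)$, where the complement of $\mathcal{K}$ in this disc has area at most $2 r^2$. Testing against a cut-off function gives $\int_{\mathcal{K} \cap B(z, r)} f \le C \sup f$. By the mean value inequality,
\[
f(z) \le \left( \frac{2}{\pi} + \frac{C}{r^2} \right) \sup_{B(z, 2r)} f \le \frac{3}{4} \sup_{B(z, 2r)} f
\]
for large $r$. If these hypotheses hold on all discs of radius $2r$ in $B(z, \ell/2)$, then iteration gains a factor $(3/4)^{\lfloor r/4 \rfloor}$.

In case (1), take $f = d$, and let $\mathcal{K}$ be the set over which both $|\log J|$ and $|\log J'|$ are at most $K$. On $\mathcal{K}$ we have $d \le C K$, so $\Delta d \ge c \, d \, \one_{\mathcal{K}}$ by~\eqref{ddd} and~\eqref{gap}. Since $d \le D + D'$, the mean value inequality and~\eqref{screened} give $d \le C r^2$ on $2 \ell \le |z - a| \le 8 \ell$. Thus $d \le C r^2 (3/4)^{\lfloor r/4 \rfloor}$ near the smaller annulus.

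In case (2), take $f = \int_E |s|^2 \le C$. By Lemma~\ref{dirichlet}, $\Delta f \ge \int_E |\nabla s|^2$. Where $|\log J| \le K$ this is at least $c f$, as in the proof of Lemma~\ref{fibre}. So $f = o(1)$ near the circle.

In both cases, subharmonicity on $X$ turns the fibrewise bound into a pointwise one.
\end{proof}

The next result is the main step. The use of complex decoupling parameters comes from the cluster expansions of~\cite{GJS}. Here they are inserted in the Schwarz alternating method.

\begin{proposition}
\label{polydisc}
Given $R > 1$, the following holds for all large $r$ and every $m \ge 1$. Let $a_j, a_j'$, for $1 \le j \le m$, be the centres of open discs of radius $10 \ell$ that are disjoint from each other and from $\gamma$. Let $Z^{\mathbf{e}}$, for $\mathbf{e} \in \{ 0, 1 \}^m$, be stable configurations with no point over $\gamma$, and with solutions $J^{\mathbf{e}}$. Suppose that
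\begin{itemize}
\item over $B(a_j, \ell) \cup B(a_j', \ell)$ the configuration $Z^{\mathbf{e}}$ depends only on $e_j$, and outside all of these discs it is independent of $\mathbf{e}$;
\item all the centres are screened for all the $J^{\mathbf{e}}$.
\end{itemize}
Then there is a holomorphic function $G$ on the polydisc $\{ |t_j| < R \} \subset \mathbb{C}^m$ with
\[
G(\mathbf{e}) = \widetilde{W}(J^{\mathbf{e}}), \qquad |G| \le \exp \left( C (P + \mathcal{S}) \right),
\]
where $\mathcal{S}$ is the action of $J^{\mathbf{0}}$ over the $4$-neighbourhood of $\gamma$.
\end{proposition}
\begin{proof}
Let $\Omega_j$ be the union of the closed discs of radius $6 \ell$ about $a_j$ and $a_j'$. Let $\Omega_0$ be the complement of all the open discs of radius $4 \ell$. Let $\Gamma_j \subset X$ be the set lying over the two circles of radius $4 \ell$ in $\Omega_j$, and put $\Gamma := \bigcup \Gamma_j$.

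The section $s^{\mathbf{e}} := \log ( (J^{\mathbf{0}})^{-1} J^{\mathbf{e}} )$ is smooth over $\Omega_0$. By Lemma~\ref{decay}(1) and the maximum principle, $|s^{\mathbf{e}}| = o(1)$ there. For $i \in \{ 0, 1 \}$, let $J^{j, i}$ be the solution with $e_j = i$ and all other entries zero.

Let $f$ be a continuous trace-free endomorphism over $\Gamma$ with $\sup |f| < \eta / 10$, in the norm of $J^{\mathbf{0}}$. By Lemma~\ref{dirichlet}, there is a complex solution $J^{\mathbf{0}} e^{s(f)}$ over $\Omega_0$ with $s(f) = f$ on $\Gamma$, and $|s(f)| < \eta / 10$. Over $\partial \Omega_j$ it equals $J^{j, i} e^{f'}$ with $|f'| < \eta$. We solve the Dirichlet problem over $\Omega_j$ with these boundary values, on the background $J^{j, i}$. We then restrict the result to $\Gamma_j$, and write it as $J^{\mathbf{0}} \exp \Psi_j^i(f)$. The maps $\Psi_j^i$ are holomorphic in $f$. By the two parts of Lemma~\ref{decay}, $\sup |\Psi_j^i(f)| = o(1)$ for both values of $i$.

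For $\mathbf{t}$ in the polydisc, define
\[
T_{\mathbf{t}}(f) |_{\Gamma_j} := (1 - t_j) \Psi_j^0(f) + t_j \Psi_j^1(f).
\]
For large $r$, independently of $m$, this maps the ball of radius $\eta/10$ in the supremum norm into the ball of radius $\eta / 80$. By Cauchy's estimate it is a contraction of the ball of radius $\eta / 20$. Its unique fixed point $f_{\mathbf{t}}$ in that ball is a uniform limit of iterates, and so is holomorphic in $\mathbf{t}$. Put
\[
G(\mathbf{t}) := \widetilde{W} \big( J^{\mathbf{0}} e^{s(f_{\mathbf{t}})} \big).
\]

We claim that $f := s^{\mathbf{e}} |_{\Gamma}$ is the fixed point for $\mathbf{t} = \mathbf{e}$. By the uniqueness in Lemma~\ref{dirichlet}, $s(f) = s^{\mathbf{e}}$. Over $\Omega_j$, the solutions $J^{\mathbf{e}}$ and $J^{j, e_j}$ have the same configuration. Their relative logarithm is therefore smooth, and is $o(1)$ by the maximum principle. By uniqueness again, the solution that we constructed over $\Omega_j$ for $i = e_j$ is $J^{\mathbf{e}}$. Hence $T_{\mathbf{e}}(f) = f$, and $G(\mathbf{e}) = \widetilde{W}(J^{\mathbf{e}})$.

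Finally, the connection of $J^{\mathbf{0}} e^s$ differs from the unitary connection of $J^{\mathbf{0}}$ by at most $C |\nabla s|$. So $|G| \le \exp ( C \int_{\gamma} |\nabla s| )$. We apply Lemma~\ref{holonomy} to each edge of $\gamma$. The neighbourhoods of the edges have bounded overlap, which gives the stated bound.
\end{proof}

\section{The area law}
\label{sec:area}

\begin{theorem}
\label{main}
Let $N \ge 2$, let $E$ be any flat two-torus, and let $0 < \rho_1 \le \rho_2$. Let $\cR$ be an irreducible representation of $\SUN$ on which the centre acts non-trivially. There are constants $\sigma > 0$ and $\beta$ with the following property. For all positive integers $L$, $n$ with $\rho_1 \le n / L^2 \le \rho_2$, and every lattice loop $\gamma$ of length $P$ bounding a disc $\Lambda$ with $|\Lambda| \le L^2 / 2$, the average of the Wilson loop over $\cM_n$ satisfies
\[
\left| \langle W(\gamma) \rangle \right| \le \exp \left( - \sigma |\Lambda| + \beta P \right)
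\]
whenever $\cM_n$ is non-empty, as it is for $L^2 > N^2 |E|$.
\end{theorem}

\begin{proof}
Fix $R$ so that
\[
\kappa := \tfrac{1}{2} |1 + \zeta| + 1/R < 1.
\]
We shall fix a large $r = 3^k b$, and put $\ell = r^2$. Since $|W| \le 1$, we may assume that $|\Lambda| / P$, and hence $L$, exceeds any given constant. By Proposition~\ref{iid} and Lemma~\ref{centre},
\[
\langle W(\gamma) \rangle = \mathbb{E} \big( \zeta^{n_{\Lambda}} \widetilde{W}(J_Z) \big),
\]
where $Z$ consists of $n$ labelled, independent, uniform points.

Tile $\Sigma$ by square \emph{cells} of side between $20 \ell$ and $40 \ell$. At most $4P$ cells meet $\gamma$. We can therefore choose $m_0 \ge c |\Lambda| / \ell^2$ disjoint pairs of cells, each pair having one cell inside $\gamma$ and one outside. Let $a_j$, $a_j'$ be their centres. Call the $j$th pair \emph{occupied} if some $z_i$ lies in $B(a_j, \ell) \cup B(a_j', \ell)$.

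Define a transformation $\iota_j$ of $(\widehat{E} \times \Sigma)^n$ as follows. Among the points over this union, take the one with the smallest label, and translate it to the corresponding position in the other disc. If the pair is not occupied, do nothing. The $\iota_j$ are commuting, measure-preserving involutions. Almost every orbit of the group that they generate consists of stable configurations with no point over $\gamma$. Two members of an orbit differ by at most one point over each cell, and so by at most four over each tripled block. Thus Proposition~\ref{apriori}, applied to $Z$, gives estimates for its whole orbit.

We use the comparison data of Proposition~\ref{rare}, and bound three probabilities on the event $\mathcal{G}$.

\emph{Unoccupied pairs.} At least $m_0 / 4$ pairs are unoccupied with probability at most $2^{m_0} \exp ( - \pi \rho_1 \ell^2 m_0 / 2 )$. This is at most $e^{-m_0}$ for large $r$.

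\emph{Unscreened pairs.} Suppose that a centre $a$ is not screened for some member of the orbit. By Proposition~\ref{apriori}, some block $Q$ that meets $B(a, 9 \ell)$ has a heavy square $S_j(Q)$ with $j \ge k$. If this happens for at least $m_0 / 4$ pairs, choose one such block for each of them. There are at most $(C \ell^2)^{m_0}$ possibilities for the resulting family $\cF$. The squares $S_k(Q)$, for $Q \in \cF$, lie in different cells, so $9 H(\cF) \ge m_0 r^2 / (4 b^2)$. By Proposition~\ref{rare}, the probability is at most
\[
(C r^4)^{m_0} \exp \left( - m_0 r^2 / (36 b^2) \right) \le e^{-m_0}
\]
for large $r$. We now fix $k$, large enough also for Proposition~\ref{polydisc}.

\emph{Action near the loop.} Let $\cF$ consist of the blocks that meet the $4$-neighbourhood of $\gamma$, so that $\# \cF \le 4P$. We claim that, for every member of the orbit, the action over these blocks is at most $C (P + H(\cF))$. If $\Sigma$ is heavy, this follows from the bound on the total action. Otherwise, for $Q \in \cF$, let $k(Q)$ be least such that no $S_j(Q)$ with $j \ge k(Q)$ is heavy. Choose a disjoint subfamily of the squares $S_{k(Q)}(Q)$ whose triples cover them all. By Proposition~\ref{apriori}, the action is at most $C$ times the total area of this subfamily. Each of its members is either a single block or the triple of a heavy square, which proves the claim. By Proposition~\ref{rare}, for any $\theta \in (0, 1)$ the action is at most $C (P + \theta m_0)$, except with probability $e^{- \theta m_0}$.

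\vs
Call a pair \emph{good} if it is occupied and both of its centres are screened for every member of the orbit. Let $\mathcal{A}$ be the event that at least $m_0 / 2$ pairs are good, and that the last action bound holds on the whole orbit. This event is invariant under the $\iota_j$, and its complement has probability at most $3 e^{- \theta m_0} + 2 e^{- c L^2}$. So it remains to bound the average of $W(\gamma)$ over an orbit in $\mathcal{A}$.

Fix the states of the pairs that are not good, and number the good pairs $1, \dots, m$. Let $e_j = 1$ if the moving point of the $j$th pair is inside $\gamma$, and $e_j = 0$ otherwise. Up to a constant of modulus one, the average over $\mathbf{e}$ is
\[
2^{-m} \sum_{\mathbf{e}} \zeta^{e_1 + \dots + e_m} G(\mathbf{e}),
\]
with $G$ as in Proposition~\ref{polydisc}. If $g$ is holomorphic on $|t| < R$, the Schwarz lemma gives $|g(1) - g(0)| \le 2 \sup |g| / R$. Hence
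\[
\left| \frac{g(0) + \zeta g(1)}{2} \right| = \left| \frac{1 + \zeta}{2} \, g(0) + \frac{\zeta}{2} \left( g(1) - g(0) \right) \right| \le \kappa \sup |g|.
\]
Applying this in each variable in turn bounds the average by $\kappa^m \sup |G|$. We conclude that
\[
\left| \langle W(\gamma) \rangle \right| \le \kappa^{m_0 / 2} e^{C (P + \theta m_0)} + 3 e^{- \theta m_0} + 2 e^{- c L^2},
\]
where $C$ does not depend on $\theta$. Choose $\theta$ with $C \theta \le \frac{1}{4} \log (1 / \kappa)$. Since $m_0 \ge c |\Lambda| / \ell^2$, $L^2 \ge |\Lambda|$ and $P \ge 4$, the theorem follows.
\end{proof}

\begin{remark}
The bound is uniform in $n$ and $L$. It therefore holds for any mixture of charges with densities in $[\rho_1, \rho_2]$, and for any limit of the averages as $\Sigma$ tends to the plane. Taking $n$ divisible by $N$ gives the case of no 't~Hooft flux through $\Sigma$.
\end{remark}

\section{Final remarks}

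Theorem~\ref{main} shows that, within the exact self-dual ensemble, the area law predicted by the dilute gas of~\cite{TU} holds for every size of the twisted torus. Holomorphic structure enters the proof in three places. It identifies the volume, it provides the transformations $\iota_j$, and it makes the minimum of Donaldson's functional plurisubharmonic up to an explicit error. Only the last of these is needed to go beyond low density. At no point do we need a formula for the connection or for the $L^2$ metric.

Two natural problems remain open. The first is to find a lower bound for $\sigma$ that survives as $E$ tends to the plane at fixed four-dimensional density. Our bound does not, since the gap~\eqref{gap} is taken from the fixed bundle $V$. The second is to include the one-loop determinant of the non-supersymmetric theory. The transformations $\iota_j$ do not preserve that weight, so one would have to extend Proposition~\ref{polydisc} to the determinant, and prove Proposition~\ref{rare} for the weighted measure.

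\appendix
\section{The complex Dirichlet problem}

Let $A$ be the connection on $\End \cE_Z$ defined by an admissible solution $J$ of $(Y_1)$, and write $\nabla$ for its covariant derivative. We have $e^{-s} \nabla e^s = \frac{1 - e^{- \mathrm{ad}\, s}}{\mathrm{ad}\, s} \nabla s$. Since $A$ is anti-self-dual, $4 (\nabla_{\wb} \nabla_w + \nabla_{\zb} \nabla_z)$ is the covariant Laplacian $\Delta_A$. For small trace-free $s$, the condition that $J e^s$ solve $(Y_1)$ is therefore
\begin{equation}
\Delta_A s = \mathcal{B}(s) (\nabla s, \nabla s).
\label{quadratic}
\end{equation}
Here $\mathcal{B}(s)$ is a complex bilinear map with trace-free values, given by a universal convergent power series in $\mathrm{ad}\, s$. The curvature of $A$ does not appear. For Hermitian data the Dirichlet problem was solved in~\cite{Do2}. The norm used below is borrowed from the theory of quadratic backward stochastic equations~\cite{Tv}.

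\begin{lemma}
\label{dirichlet}
There is $\eta > 0$, depending only on $N$, with the following properties. Every solution of~\eqref{quadratic} with $|s| \le 10 \eta$ satisfies $\Delta |s|^2 \ge |\nabla s|^2$. Let $\Omega \subsetneq \Sigma$ be compact with smooth boundary, and put $Y = E \times \Omega$. For continuous trace-free $f$ on $\partial Y$ with $\sup |f| < \eta$, there is a solution $s(f)$ of~\eqref{quadratic} with boundary values $f$, continuous on $Y$ and smooth inside. It satisfies $|s(f)| \le \sup |f|$. It depends holomorphically on $f$, as do its interior derivatives. Every solution that is smooth on $Y$ and has $|s| < \eta$ is of this form.
\end{lemma}
\begin{proof}
The first assertion follows from $\Delta |s|^2 \ge (2 - C |s|) |\nabla s|^2$.

Let $\mathsf{G}$ be the Dirichlet Green operator of the scalar operator $- \Delta$ on $Y$, and $\mathsf{G}_A$ that of $- \Delta_A$. Let $\mathfrak{X}$ be the completion of the smooth trace-free sections over $Y$ in the norm
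\[
\| s \| := \sup |s| + \left( \sup \mathsf{G} |\nabla s|^2 \right)^{1/2}.
\]
If $h$ is the $\Delta_A$-harmonic extension of smooth data $f$, then $\Delta |h|^2 = 2 |\nabla h|^2$. Hence $\| h \| \le 2 \sup |f|$, and by density this extends to continuous $f$. If $v = \mathsf{G}_A g$ with $g$ smooth, then Kato's inequality gives $|v| \le \mathsf{G} |g|$. Also,
\[
2 \mathsf{G} |\nabla v|^2 = - |v|^2 + 2 \mathsf{G} \, \mathrm{Re} \langle g, v \rangle \le 2 \left( \sup \mathsf{G} |g| \right)^2,
\]
so $\| v \| \le 2 \sup \mathsf{G} |g|$.

It follows that $s \mapsto \mathsf{G}_A \mathcal{B}(s)(\nabla s, \nabla s)$ extends to a holomorphic map on a fixed ball of $\mathfrak{X}$. It has norm at most $C \| s \|^2$ and derivative at most $C \| s \|$, where $C$ depends only on $N$. For small $\eta$, the equation $s = h - \mathsf{G}_A \mathcal{B}(s)(\nabla s, \nabla s)$ thus has a unique solution with $\| s \| \le 10 \eta$, and this is holomorphic in $f$.

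This solution is a continuous weak solution of a diagonal elliptic system with quadratic growth. It is therefore smooth inside, with interior estimates that are uniform in $f$ for the given $A$~\cite[Chapter~8]{LU}. These estimates give the holomorphic dependence of the derivatives. The bound $|s| \le \sup |f|$ is the maximum principle for $|s|^2$. Finally, a smooth solution with $|s| < \eta$ has $\mathsf{G} |\nabla s|^2 \le \eta^2$ by the first assertion. So it lies in the ball where the fixed point is unique.
\end{proof}

The second lemma holds even if very small instantons lie close to the loop.

\begin{lemma}
\label{holonomy}
After decreasing $\eta$, the following holds. Let $I \subset X$ be a straight segment of unit length. Let $s$ solve~\eqref{quadratic} with $|s| \le \eta$ on the ball $B_4$ of radius $4$ about the midpoint of $I$, taken in the universal cover. Then
\[
\int_I |\nabla s| \le C \left( 1 + \int_{B_4} |F_0|^2 \right).
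\]
\end{lemma}
\begin{proof}
All constants here depend only on $N$. Let $\chi$ be a cut-off function supported in $B_4$ and equal to $1$ on $B_3$. Put
\[
\mathcal{I} := \int \chi^4 |\nabla s|^4, \qquad \mathcal{H} := \int \chi^4 |\nabla^2 s|^2, \qquad \mathcal{Y} := 1 + \int_{B_4} |F_0|^2.
\]
From $\Delta |s|^2 \ge |\nabla s|^2$ we have $\int \chi^2 |\nabla s|^2 \le C$. Integrating one factor $\nabla s$ in $\mathcal{I}$ by parts gives $\mathcal{I} \le C \eta \, \mathcal{I}^{1/2} (\mathcal{H} + 1)^{1/2}$, so $\mathcal{I} \le C \eta^2 (\mathcal{H} + 1)$.

Since $A$ satisfies the Yang--Mills equation, $|\Delta_A \nabla s - \nabla \Delta_A s| \le C |F_0| |\nabla s|$. Two integrations by parts and~\eqref{quadratic} give
\[
\mathcal{H} \le C \int \left( \chi^4 |\Delta_A s|^2 + \chi^4 |F_0| |\nabla s|^2 + \chi^2 |\nabla s|^2 \right) \le C (\mathcal{I} + \mathcal{Y}).
\]
For small $\eta$, it follows that $\mathcal{I} + \mathcal{H} \le C \mathcal{Y}$.

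Put $g := |F_0| + |\nabla^2 s| + |\nabla s|^2$, so that $\int_{B_3} g^2 \le C \mathcal{Y}$. Differentiating~\eqref{quadratic} and using Kato's inequality gives $\Delta |\nabla s| \ge - C g |\nabla s|$. Hence, for $x \in I$,
\[
|\nabla s|(x) \le C + C \int_{B_2} \frac{g(y) \, |\nabla s|(y)}{|x - y|^2} \, dy.
\]
Let $\varrho(y)$ be the distance from $y$ to the line containing $I$. Then $\int_I |x - y|^{-2} dx \le \pi / \varrho(y)$. The line has codimension three, so Hardy's inequality, applied to a cut-off of $|\nabla s|$, gives
\[
\int_{B_2} \varrho^{-2} |\nabla s|^2 \le C (\mathcal{H} + 1) \le C \mathcal{Y}.
\]
The result follows from the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
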